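\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{eg}{Example}
\newtheorem{prop}{Proposition}
\newcommand{\Img}{\mathit{Im}}

\begin{document}

\title{On the Amplification of Error in\\ Conditional Independence Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a collection of conditional independencies on $n$ random variables imply a further one by Shannon-type inequalities, and let the error of each statement be its conditional mutual information. We determine by what factor the error of the conclusion can exceed the total error of the hypotheses. Kenig and Suciu placed the worst factor between $3$ and $(2^n)!$ and left its growth open. We prove that it lies between $2^{2^{n-8}}$ and $2^{2^n}$. When the hypotheses are full conditional independencies, the worst factor is asymptotic to $n/(2\log_2 n)$, and we determine it to within an additive $4$. Both lower bounds are attained by linear functions of independent fair bits. We also show that the number of extreme rays of the polymatroid cone and the largest entry of their primitive integer generators are both $2^{\Theta(2^n)}$. Our starting point is the description of conditional independence by the atoms of the $I$-Measure, as used for Markov random fields in \cite{YACCM}.
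\end{abstract}

\section{Introduction}

Conditional independence underlies Markov random fields (MRFs), Bayesian networks \cite{Pearl}, and the multivalued dependencies of relational databases \cite{Beeri}. In all these settings one starts from a list of independencies and infers new ones. A list extracted from data holds only approximately, so one needs to know how far the inference can magnify its errors. Kenig and Suciu \cite{KS} formulated this as the \emph{relaxation problem}, which we now describe.

Let $V=\{1,\ldots,n\}$. Alphabets are finite, logarithms are in base $2$, and the symbol $\subset$ allows equality. Juxtaposition of indices and index sets denotes their union.

A \emph{polymatroid} is a nondecreasing submodular function $h:2^V\to\mathbb{R}$ with $h(\emptyset)=0$. The polymatroids form a cone $\Gamma_n$, which contains the entropy function $h(S)=H(X_S)$ of any random variables $X_i$, $i\in V$. For a given $h\in\Gamma_n$ we write
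\[
I(A;B|C)=h(AC)+h(BC)-h(ABC)-h(C).
\]
This quantity is nonnegative and obeys the usual chain rule.

\begin{defn}[Conditional Independency]
A conditional independency (CI) is a triple $K=(A,B|C)$ of pairwise disjoint subsets of $V$ with $A$ and $B$ nonempty. It is \emph{full} (or saturated) if $ABC=V$, and \emph{marginal} if $C=\emptyset$. Its \emph{defect} is $h(K)=I(A;B|C)$. The defect of a collection $\Pi$ of CIs is $h(\Pi)=\sum_{K\in\Pi}h(K)$.
\end{defn}

\begin{defn}[Relaxation Factor]
\label{def:relax}
For a CI $L$, we write $\Pi\Rightarrow L$ if $h(L)=0$ for every $h\in\Gamma_n$ with $h(\Pi)=0$. The \emph{relaxation factor} of this implication is the least $\lambda\ge 0$ such that
\[
h(L)\le \lambda\, h(\Pi)\qquad\text{for all } h\in\Gamma_n .
\]
The largest relaxation factor of an implication on $n$ variables is denoted by $\lambda_n$. The largest among the implications in which every member of $\Pi$ is full is denoted by $\lambda_n^{\rm full}$.
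\end{defn}

There is a reason for defining implication over polymatroids. An implication that holds for all distributions, but is not of Shannon type, need not have any finite factor \cite{KR,KS}. The following example shows that errors can be magnified even when all the statements are full.

\begin{eg}
\label{eg:eight}
Let $n=8$ and $L=(1234,5678|\emptyset)$. Let $\Pi$ consist of
\[
(1256,3478|\emptyset),\qquad (1357,2468|\emptyset),
\]
and the four CIs $(i,\,i+4\,|\,V-\{i,i+4\})$, $1\le i\le 4$. The first two make the four pairs $\{i,i+4\}$ mutually independent, and the others then separate the members of each pair. Hence $\Pi\Rightarrow L$.

Now let $X_1,\ldots,X_4$ be uniform bits subject to having sum $0$ modulo $2$, and let $X_{i+4}=X_i$. The six hypotheses have defects $1,1,0,0,0,0$, whereas $L$ has defect $3$.
\end{eg}

Kenig and Suciu \cite{KS}, who also admit functional dependencies as statements, proved that $\lambda_n\le (2^n)!$. They exhibited an implication that needs the factor $3$ and asked for tighter bounds. The same ratio governs Studen\'y's test for implication between structural imsets \cite{Studeny}. For full hypotheses, the bound $n^2/4$ was obtained in \cite{KS}. Kenig \cite{Kenig} improved it to $\min\{|A|,|B|\}$ for the conclusion $(A,B|C)$, and gave the bound $|A||B|$ for marginal hypotheses. We know of no earlier lower bound that grows with $n$ in any of these cases.

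Our approach goes through the $I$-Measure \cite{Yeung91}, a signed measure on the atoms of the information diagram. By \cite{YLY}, a full CI holds exactly when this measure vanishes on a certain set of atoms, called its image. Yeung, Al-Bashabsheh, Chen, Chen, and Moulin \cite{YACCM} used this as a method for studying MRFs. An implication is proved by covering one image with others, and it is refuted by a distribution whose measure sits on one uncovered atom. They also used sums over finite fields to produce negative atoms in every connected MRF other than a Markov chain. Their results concern exact independence. For a nonnegative measure, a covering gives the factor $1$ by the union bound. The relaxation problem therefore asks how badly negative atoms can make the union bound fail.

We obtain three main results.
\begin{enumerate}
\item For full hypotheses, $\lambda_n^{\rm full}\sim n/(2\log n)$, and we give a formula that is exact to within an additive $4$. The same holds for marginal hypotheses.
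\item For general hypotheses and $n\ge 9$, we have $n-8\le \log\log\lambda_n< n$. This answers the question of \cite{KS}.
\item The number of extreme rays of $\Gamma_n$, the largest entry of their primitive integer generators, and the number of CI structures on $n$ random variables are all $2^{\Theta(2^n)}$.
\end{enumerate}
The lower bounds in the first two results are witnessed by actual distributions, so they cannot be avoided by using non-Shannon-type inequalities.

Section~\ref{sec:prelim} collects the facts about the $I$-Measure that we need. Sections~\ref{sec:full}, \ref{sec:general}, and \ref{sec:rays} prove the three results in turn, and Section~\ref{sec:concl} states what remains open. Two technical lemmas are proved in the appendices.

\section{Preliminaries}
\label{sec:prelim}

Background on the $I$-Measure and on $\Gamma_n$ can be found in \cite[Chapters 3, 12, and 14]{Yeung08}.

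\subsection{$I$-Measure}

We identify an \emph{atom} of the information diagram with the nonempty set $W\subset V$ of indices whose set variables are not complemented in it. By M\"obius inversion, each $h\in\Gamma_n$ has a unique signed measure $\mu^*$ on the atoms such that
\[
h(S)=\sum_{W:\,W\cap S\neq\emptyset}\mu^*(W)\qquad\text{for all } S\subset V.
\]

\begin{defn}[Image]
The image $\Img(K)$ of a CI $K=(A,B|C)$ is the set of atoms that meet both $A$ and $B$ and are disjoint from $C$. The image $\Img(\Pi)$ of a collection is the union of the images of its members.
\end{defn}

It follows from the definitions that $h(K)=\mu^*(\Img(K))$. The next proposition is known \cite{YLY,KS}. Its proof is the single-atom construction used in \cite{YACCM}.

\begin{prop}
\label{prop:cover}
If $\Pi\Rightarrow L$, then $\Img(L)\subset\Img(\Pi)$.
\end{prop}

\begin{proof}
Suppose that $W\in\Img(L)-\Img(\Pi)$. Let $X_i$ be one common fair bit for $i\in W$ and a constant for $i\notin W$. Then $\mu^*$ is the unit mass at $W$, so $h(\Pi)=0$ and $h(L)=1$.
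\end{proof}

\subsection{Atoms Inside a Set}

Fix $h\in\Gamma_n$. For disjoint $S,T\subset V$, let
\[
g(S)=h(V)-h(V-S),\qquad J(S,T)=g(ST)-g(S)-g(T).
\]
Thus $g(S)$ is the measure of the atoms contained in $S$, and $J(S,T)$ is the measure of the atoms contained in $ST$ that meet both $S$ and $T$. Equivalently, $J(S,T)=I(S;T|V-ST)$. In particular, a full CI $(A,B|C)$ has defect $J(A,B)$. Although $\mu^*$ is signed, the following inequalities always hold.

\begin{lemma}
\label{lem:J}
Let $S_1,\ldots,S_r,T_1,\ldots,T_r$ be pairwise disjoint, and let $S=\bigcup_i S_i$ and $T=\bigcup_i T_i$.
\begin{enumerate}
\item[a)] $J$ is nonnegative, is nondecreasing in each argument, and vanishes when an argument is empty.
\item[b)] $\sum_i\,[\,g(S_iT_i)-g(T_i)\,]\le g(S)+J(S,T)$.
\item[c)] $J(S_1S_2,T_1T_2)\ge J(S_1,T_1)+J(S_2,T_2)-J(S_1T_1,S_2T_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g$ is supermodular and $g(\emptyset)=0$, which gives a).

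For b), add $S_1,\ldots,S_r$ to $T$ one at a time. By supermodularity, the $i$th step increases $g$ by at least $g(S_iT_i)-g(T_i)$. The total increase is $g(ST)-g(T)=g(S)+J(S,T)$.

For c), we have the identity
\begin{align*}
&J(S_1S_2,T_1T_2)+J(S_1,S_2)+J(T_1,T_2)\\
&\qquad=J(S_1T_1,S_2T_2)+J(S_1,T_1)+J(S_2,T_2),
\end{align*}
because each side equals $g(S_1S_2T_1T_2)$ minus the values of $g$ on the four sets. By a), both $J(S_1,S_2)$ and $J(T_1,T_2)$ are at most $J(S_1T_1,S_2T_2)$, and c) follows.
\end{proof}

\section{Full Conditional Independencies}
\label{sec:full}

For an integer $k\ge1$, define
\[
\psi(k)=\max_{m=1,2,\ldots}\frac{\min\{2^m,k\}-1}{m}.
\]
This function is nondecreasing in $k$. Since $(2^x-1)/x$ is increasing for $x>0$,
\begin{equation}
\label{eq:psi}
\frac{k-1}{\lceil\log k\rceil}\le\psi(k)\le\frac{k-1}{\log k}\qquad\text{for } k\ge2 .
\end{equation}
The goal of this section is Theorem~\ref{thm:full}, which says that $\lambda_n^{\rm full}$ is within $4$ of $\psi(\lfloor n/2\rfloor)$.

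For the upper bound, fix $h\in\Gamma_n$, a CI $L=(A,B|C)$, and a collection $\Pi$ of full CIs with $\Img(L)\subset\Img(\Pi)$. Let $k=\min\{|A|,|B|\}$, and write $K=(A_K,B_K|C_K)$ for $K\in\Pi$. We first arrange the covering of $\Img(L)$ into a tree.

\begin{defn}[Splitting Tree]
A splitting tree is a binary tree of atoms with root $V-C$, grown as follows. A node $W\notin\Img(L)$ is a leaf. A node $W\in\Img(L)$ is internal, is \emph{labelled} by some $K\in\Pi$ with $W\in\Img(K)$, and has children $W\cap A_K$ and $W\cap B_K$. Its \emph{cost} is
\[
e(W)=J(W\cap A_K,\,W\cap B_K).
\]
An internal node is a \emph{fork} if both of its children are internal.
\end{defn}

Since the label of $W$ is full and has $W$ in its image, the two children are nonempty and partition $W$. The construction therefore terminates. We fix one such tree, which has the following properties.
\begin{enumerate}
\item[(T1)] The leaves partition $V-C$, and no leaf meets both $A$ and $B$.
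\item[(T2)] Distinct nodes with the same label are disjoint. Indeed, a proper descendant of a node labelled $K$ lies in $A_K$ or in $B_K$, so it is not in $\Img(K)$.
\item[(T3)] There are at most $k-1$ forks. Indeed, the minimal internal nodes are disjoint and each meets both $A$ and $B$, so there are at most $k$ of them. The number of forks is one less than their number.
\end{enumerate}

\begin{eg}
For Example~\ref{eg:eight}, label the root by the first hypothesis and both of its children by the second. These three nodes are the forks, and each has cost $1$. Below them are the four pairs, each of cost $0$. The second hypothesis has defect $1$ but accounts for a cost of $2$.
\end{eg}

The next lemma limits the gain from using a hypothesis repeatedly. The reason is that two occurrences of a label can share their cost only up to the cost of the node at which their branches separate.

\begin{lemma}
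\label{lem:forks}
The total cost of the forks is at most $\psi(k)\,h(\Pi)$.
\end{lemma}

\begin{proof}
For a node $W$ and $K\in\Pi$, let $f_K(W)=J(W\cap A_K,W\cap B_K)$. For $s,t\ge0$, let $c_W(s)$ be the number of $K\in\Pi$ with $f_K(W)>s$, and let
\[
\Phi_W(t)=\int_t^\infty\bigl(2^{c_W(s)}-1\bigr)\,ds .
\]
Write $x^+=\max\{x,0\}$. We claim that for an internal node $W$ with children $W_1,W_2$ and cost $e=e(W)$,
\begin{equation}
\label{eq:Phi}
\Phi_W(t)\ge\Phi_{W_1}(t)+\Phi_{W_2}(t)+(e-t)^+ .
\end{equation}
By parts a) and c) of Lemma~\ref{lem:J}, every $K\in\Pi$ satisfies
\begin{equation}
\label{eq:f}
f_K(W)\ge\max\bigl\{f_K(W_1),\ f_K(W_2),\ f_K(W_1)+f_K(W_2)-e\bigr\}.
\end{equation}

\smallskip\noindent\underline{$t\ge e$}

\noindent
In this case (\ref{eq:f}) gives
\begin{equation}
\label{eq:plus}
(f_K(W)-t)^+\ge(f_K(W_1)-t)^++(f_K(W_2)-t)^+ .
\end{equation}
For any node $W'$ we have
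\begin{equation}
\label{eq:min}
\Phi_{W'}(t)=\min\ \sum_j 2^{j-1}\bigl(f_{K_j}(W')-t\bigr)^+ ,
\end{equation}
where the minimum is over all enumerations $K_1,K_2,\ldots$ of $\Pi$. To see this, note that by the rearrangement inequality the minimum is attained when $f_{K_j}(W')$ is nonincreasing in $j$. For that enumeration, $f_{K_j}(W')>s$ exactly when $j\le c_{W'}(s)$, and $\sum_{j\le c}2^{j-1}=2^c-1$.

Now take an enumeration that attains the minimum for $W$. Apply (\ref{eq:plus}) to each term, and then apply (\ref{eq:min}) to $W_1$ and $W_2$. This gives (\ref{eq:Phi}).

\smallskip\noindent\underline{$t<e$}

\noindent
The label $K$ of $W$ has $f_K(W)=e$ and $f_K(W_1)=f_K(W_2)=0$. Together with (\ref{eq:f}), this shows that $c_W(s)\ge1+\max\{c_{W_1}(s),c_{W_2}(s)\}$ for $0\le s<e$. For such $s$,
\[
2^{c_W(s)}-1\ge\bigl(2^{c_{W_1}(s)}-1\bigr)+\bigl(2^{c_{W_2}(s)}-1\bigr)+1 .
\]
Integrating from $t$ to $e$ and adding the first case at the point $e$ gives (\ref{eq:Phi}).

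\smallskip
Let $c(s)$ be the number of $K\in\Pi$ with $h(K)>s$. Since $f_K(V-C)\le h(K)$, iterating (\ref{eq:Phi}) from the root yields
\[
\sum_{W\ {\rm internal}}(e(W)-t)^+\le\int_t^\infty\bigl(2^{c(s)}-1\bigr)\,ds .
\]
Choose $t$ to be the least $s\ge0$ with $2^{c(s)}\le k$. By (T3),
\begin{align*}
\sum_{W\ {\rm fork}}e(W)
&\le(k-1)t+\int_t^\infty\bigl(2^{c(s)}-1\bigr)\,ds\\
&=\int_0^\infty\bigl(\min\{2^{c(s)},k\}-1\bigr)\,ds
\ \le\ \psi(k)\int_0^\infty c(s)\,ds .
\end{align*}
The last integral equals $h(\Pi)$.
\end{proof}

\begin{thm}
\label{thm:fullupper}
Let $\Pi$ be a collection of full CIs, and let $L=(A,B|C)$ satisfy $\Img(L)\subset\Img(\Pi)$. With $k=\min\{|A|,|B|\}$, every $h\in\Gamma_n$ satisfies
\[
h(L)\le(\psi(k)+4)\,h(\Pi).
\]
\end{thm}

\begin{proof}
Let $A'$ be the union of the leaves that meet $A$, and let $B'$ be the union of the other leaves. By (T1), $A\subset A'$, $B\subset B'$, and $A'B'=V-C$. Hence
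\begin{equation}
\label{eq:L}
h(L)\le I(A';B'|C)=g(V-C)-g(A')-g(B').
\end{equation}

Let $\mathcal{N}$ be the set of internal nodes that are not forks. For each $W\in\mathcal{N}$, choose a child $S_W$ that is a leaf, and call the other child $T_W$. Let $\mathcal{L}$ be the set of leaves not chosen in this way.

Expand $g(V-C)$ from the root downward. At a fork with children $W_1,W_2$, use $g(W)=e(W)+g(W_1)+g(W_2)$. At $W\in\mathcal{N}$, use $g(W)=[g(W)-g(T_W)]+g(T_W)$. The result is
\begin{equation}
\label{eq:tele}
g(V-C)=\sum_{W\ {\rm fork}}e(W)+\sum_{W\in\mathcal{N}}[\,g(W)-g(T_W)\,]+\sum_{W\in\mathcal{L}}g(W).
\end{equation}

Divide $\mathcal{N}$ into groups according to the label $K$, whether $S_W$ lies in $A_K$ or $B_K$, and whether $S_W$ lies in $A'$ or $B'$. Each label has at most four groups. For one group with label $K$, let $S$ and $T$ be the unions of its sets $S_W$ and $T_W$, respectively. One of $S,T$ lies in $A_K$ and the other in $B_K$, so $J(S,T)\le h(K)$. By (T2) and part b) of Lemma~\ref{lem:J}, the group contributes at most $g(S)+h(K)$ to the second sum in (\ref{eq:tele}).

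The sets $S$ of the various groups, together with the members of $\mathcal{L}$, partition $V-C$, and each of them lies in $A'$ or in $B'$. Since $J\ge0$, their values under $g$ add up to at most $g(A')+g(B')$. Bounding the first sum in (\ref{eq:tele}) by Lemma~\ref{lem:forks}, we obtain
\[
g(V-C)\le\psi(k)\,h(\Pi)+4\,h(\Pi)+g(A')+g(B').
\]
Substituting this into (\ref{eq:L}) finishes the proof.
\end{proof}

\noindent{\bf Remark} \ Monotonicity of $h$ was not used. Theorem~\ref{thm:fullupper} therefore holds for every submodular $h$ with $h(\emptyset)=0$, including von Neumann entropy.

\medskip
The matching lower bound generalizes Example~\ref{eg:eight}.

\begin{thm}
\label{thm:fulllower}
Let $k\ge2$ and $n\ge2k$. There exist a collection $\Pi$ of full CIs, a full CI $L=(A,B|C)$ with $|A|=|B|\le k$, and an entropy function $h$ such that $\Pi\Rightarrow L$ and $h(L)=\psi(k)\,h(\Pi)>0$.
\end{thm}

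\begin{proof}
The maximum defining $\psi(k)$ is attained at some $m\le\lceil\log k\rceil$. Let $r=\min\{2^m,k\}$, so that $2^{m-1}<r\le2^m$. Let $A=\{1,\ldots,r\}$, $B=\{r+1,\ldots,2r\}$, and $C=V-AB$. Call $\{i,r+i\}$ the $i$th pair.

The collection $\Pi$ has two kinds of members. For $1\le j\le m$, it contains $(A_j,B_j|C)$, where $A_j$ is the union of the pairs $i$ such that the $j$th binary digit of $i-1$ is $0$, and $B_j$ is the union of the other pairs. For $1\le i\le r$, it contains $(i,\,r+i\,|\,V-\{i,r+i\})$.

An atom in $\Img(L)$ either meets two different pairs or is itself a pair. It is covered by a member of the first kind in the former case and of the second kind in the latter. Thus $\Pi\Rightarrow L$ by Theorem~\ref{thm:fullupper}.

Let $(X_1,\ldots,X_r)$ be uniform on the binary vectors of even weight, let $X_{r+i}=X_i$, and let $X_C$ be constant. Each member of the first kind has defect $1$. Each member of the second kind has defect $0$, because a pair is determined by the other pairs. Hence $h(\Pi)=m$ and $h(L)=r-1=\psi(k)\,m$.
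\end{proof}

Proposition~\ref{prop:cover}, the last two theorems, and (\ref{eq:psi}) now give the following.

\begin{thm}
\label{thm:full}
For $n\ge4$,
\[
\psi(\lfloor n/2\rfloor)\le\lambda_n^{\rm full}\le\psi(\lfloor n/2\rfloor)+4 .
\]
In particular, $\lambda_n^{\rm full}=(1+o(1))\,n/(2\log n)$.
\end{thm}

\begin{cor}
The largest relaxation factor of an implication with marginal hypotheses equals $\lambda_n^{\rm full}$. The lower bound in Theorem~\ref{thm:full} is again attained by a distribution.
\end{cor}

\begin{proof}
For $K=(A,B|C)$, let $K^\perp=(A,B|V-ABC)$. This involution exchanges full and marginal CIs. For $h\in\Gamma_n$, the dual function
\[
h^\perp(S)=h(V-S)-h(V)+\sum_{i\in S}h(i)
\]
belongs to $\Gamma_n$ and satisfies $h^\perp(K)=h(K^\perp)$. Hence the involution preserves implications and their factors.

For the dual of the implication in Theorem~\ref{thm:fulllower}, take independent fair bits $X_1,\ldots,X_r,Z$, let $X_{r+i}=X_i+Z$ modulo $2$, and let $X_C$ be constant. The two kinds of hypotheses have defects $1$ and $0$, and the conclusion has defect $r-1$.
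\end{proof}

We close the section by comparing these results with earlier ones. For full $L$, the equivalence of $\Pi\Rightarrow L$ and $\Img(L)\subset\Img(\Pi)$ is the criterion of \cite{YLY} on which \cite{YACCM} rests. Theorem~\ref{thm:fullupper} is a quantitative form of that criterion. The splitting tree is the refinement procedure by which Beeri \cite{Beeri} computes a dependency basis. Bounding each cost by the defect of its label, and noting that a label occurs at most $k$ times, gives Kenig's factor $k$ \cite{Kenig}. The improvement to the sharp value comes from Lemma~\ref{lem:forks} and from the grouping of the nodes that are not forks.

\section{General Conditional Independencies}
\label{sec:general}

When a CI is not full, its defect can vanish through cancellation between positive and negative atoms. We first use such a cancellation to double an error. We then show how to perform $2^m$ successive doublings with only $m+8$ variables. In this section, binary strings are added bitwise modulo $2$.

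\begin{defn}
For distinct indices $u,u',v,v',w,w'$ and a set $a$ containing none of them, let $\Delta(u,u',v,v',w,w'|a)$ consist of the five CIs
\begin{gather*}
(u,\,vww'\,|\,u'a),\qquad (v,w|a),\qquad (v,w'|a),\\
(w,w'|uva),\qquad (v,v'|uww'a).
\end{gather*}
\end{defn}

\begin{lemma}
\label{lem:double}
If $h\in\Gamma_n$ has zero defect on $\Delta(u,u',v,v',w,w'|a)$, then
\[
I(v;v'|a)\le2\,I(u;u'|a).
\]
\end{lemma}

\begin{proof}
All the terms below are conditioned on $a$, which we omit. Let $x=I(u;u')$. The first CI gives $I(u;vww')\le x$. The second gives
\[
I(v;uw)=I(v;u|w)\le x .
\]
The third and fourth give
\[
I(v;w'|uw)\le I(w';uvw)=I(w';u|v)\le x .
\]
By the fifth, $I(v;v')\le I(v;uww')=I(v;uw)+I(v;w'|uw)\le2x$.
\end{proof}

\begin{eg}
\label{eg:double}
Let $Y,Y',Y''$ be independent uniform strings of $\ell$ bits, and let
\begin{gather*}
X_u=X_{u'}=Y,\qquad X_v=X_{v'}=(Y',Y''),\\
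X_w=Y+Y',\qquad X_{w'}=Y+Y''.
\end{gather*}
All five CIs hold with $a=\emptyset$. In the first, fourth, and fifth, the left argument is a function of the conditioning variables. The second and third hold because $Y$ is uniform and independent of $X_v$. Here $I(u;u')=\ell$ and $I(v;v')=2\ell$, so Lemma~\ref{lem:double} is tight. As in the star example of \cite{YACCM}, the sum creates negative mass: $I(u;v)-I(u;v|w)=-\ell$.
\end{eg}

Repeating this step with fresh variables gives a factor that is only exponential in $n$. We will instead reuse the same variables under different conditioning sets. Let $m\ge1$, $M=\{1,\ldots,m\}$, and $N=2^m$. We call a subset of $M$ an \emph{address}. The addresses are visited in the order provided by the next lemma, whose proof is in Appendix~\ref{app:gray}.

\begin{lemma}
\label{lem:gray}
The addresses can be listed as $a_0,\ldots,a_{N-1}$ so that the following hold, where $F_0=\{a_0\}$, $F_N=\{a_{N-1}\}$, and $F_t=\{a_{t-1},a_t\}$ for $0<t<N$.
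\begin{enumerate}
\item[a)] $a_0=\emptyset$, $a_{N-1}=\{m\}$, and consecutive addresses differ in exactly one element.
\item[b)] For $i=0,1$, there is a function $\phi_i:2^M\to\mathbb{R}$, nondecreasing under inclusion, whose nonempty level sets are exactly the $F_t$ with $t\equiv i\pmod 2$.
\end{enumerate}
\end{lemma}

Let $n=m+8$, and name the eight indices outside $M$
\[
p_0,\ p_0',\ q_0,\ q_0',\ p_1,\ p_1',\ q_1,\ q_1' .
\]
We call them \emph{registers}. The subscripts of the registers and of $\phi$ are read modulo $2$.

\begin{defn}
Let $\Pi_0$ consist of the \emph{step} statements
\[
\Delta(p_t,p_t',p_{t+1},p_{t+1}',q_t,q_t'\,|\,a_t),\qquad 0\le t<N,
\]
and the \emph{link} statements
\[
(p_tp_t',\ a_{t-1}\triangle a_t\ |\ a_{t-1}\cap a_t),\qquad 0<t<N,
\]
where $\triangle$ denotes symmetric difference. Let $K_0=(p_0,p_0'|\emptyset)$ and $L_0=(p_0,p_0'|\{m\})$.
\end{defn}

\begin{thm}
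\label{thm:sound}
If $h\in\Gamma_n$ and $h(\Pi_0)=0$, then $h(L_0)\le2^Nh(K_0)$. In particular, $\Pi_0\cup\{K_0\}\Rightarrow L_0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:double}, $I(p_{t+1};p_{t+1}'|a_t)\le2\,I(p_t;p_t'|a_t)$ for $0\le t<N$. By the $t$th link statement, for each $S\subset\{p_t,p_t'\}$ the difference $h(Sa)-h(a)$ is the same for $a=a_{t-1}$ and $a=a_t$. Hence $I(p_t;p_t'|a_t)=I(p_t;p_t'|a_{t-1})$ for $0<t<N$. These relations together give
\[
I(p_N;p_N'|a_{N-1})\le2^N I(p_0;p_0'|a_0).
\]
Since $N$ is even, this is the stated inequality.
\end{proof}

We next construct a distribution that attains equality. Each register will store many strings, of which only one should matter at the address being used. Every other string must then be either completely known or completely masked.

Call a family of addresses \emph{increasing} if it is closed under taking supersets in $M$. Let $D_1,\ldots,D_J$ be jointly distributed binary strings of fixed lengths, called \emph{items}. Suppose that item $j$ is assigned two increasing families $\mathcal{R}_j\subset\mathcal{U}_j$ with $\emptyset\notin\mathcal{R}_j$. At an address $a$, we say that the item is
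\[
\text{\emph{hidden} if } a\notin\mathcal{U}_j,\qquad
\text{\emph{active} if } a\in\mathcal{U}_j-\mathcal{R}_j,\qquad
\text{\emph{known} if } a\in\mathcal{R}_j .
\]
The following lemma is proved in Appendix~\ref{app:mask} with one-time pads and the secret sharing scheme of Ito, Saito, and Nishizeki \cite{ISN}.

\begin{lemma}
\label{lem:mask}
There exist random variables $X_i$, $i\in M$, and for each $j$ a string $E_j$ of the same length as $D_j$, called its \emph{entry}, such that the following hold at every address $a$.
\begin{enumerate}
\item[a)] If item $j$ is known, then $D_j$ and $E_j$ are functions of $X_a$.
\item[b)] If item $j$ is active, then $E_j+D_j$ is a function of $X_a$.
\item[c)] Given $X_a$, the entries of the hidden items are jointly uniform and independent of $(D_1,\ldots,D_J)$.
\item[d)] The conditional distribution of $(D_1,\ldots,D_J)$ given $X_a$ equals its conditional distribution given the known items.
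\end{enumerate}
All these variables are linear functions of the items and of further independent fair bits.
\end{lemma}

\begin{thm}
\label{thm:witness}
There exist $n=m+8$ random variables, each a linear function of independent fair bits, whose entropy function satisfies
\[
h(\Pi_0)=0,\qquad h(K_0)=1,\qquad h(L_0)=2^N .
\]
\end{thm}

\begin{proof}
Let $Y_0,\ldots,Y_N$ be independent, with $Y_t$ a uniform string of $2^t$ bits. For $0\le t<N$, let $G_t$ and $G_t'$ be the sums of $Y_t$ with the first half and the second half of $Y_{t+1}$, respectively. We use two kinds of items.
\begin{enumerate}
\item[(I1)] For $0\le t\le N$, there are two items equal to $Y_t$, assigned to the registers $p_t$ and $p_t'$. With $\theta_t$ denoting the value of $\phi_t$ on $F_t$, their families are
\[
\mathcal{U}=\{a:\phi_t(a)\ge\theta_t\},\qquad\mathcal{R}=\{a:\phi_t(a)>\theta_t\}.
\]
\item[(I2)] For $0\le t<N$, the items $G_t$ and $G_t'$ are assigned to the registers $q_t$ and $q_t'$, respectively. Their families are
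\[
\mathcal{U}=\{a:a\supset a_t\},\qquad\mathcal{R}=\mathcal{U}-(F_t\cup F_{t+1}).
\]
\end{enumerate}
In (I1), both families are increasing and $\emptyset\notin\mathcal{R}$, because $\phi_t$ is nondecreasing. In (I2), every member of $\mathcal{R}$ properly contains $a_t$, so $\emptyset\notin\mathcal{R}$. A proper superset of such a member has at least $|a_t|+2$ elements and so is not in $F_t\cup F_{t+1}$. Thus $\mathcal{R}$ is increasing here as well.

Apply Lemma~\ref{lem:mask} to obtain $X_i$ for $i\in M$. Let the variable of each register be the tuple of the entries of the items assigned to it. Note that the items $Y_s$ are active exactly on $F_s$. The items $G_s,G_s'$ are active at $a_s$. They can be active at $a_t$ only if $|s-t|\le1$, and they can be known at $a_t$ only if $|s-t|\ge2$.

\smallskip\noindent\underline{The step statements}

\noindent
Fix $0\le t<N$ and condition on a value of $X_{a_t}$. The items that involve $Y_t$ or $Y_{t+1}$ are the copies of these two strings and the $G_s,G_s'$ with $|s-t|\le1$. None of them is known at $a_t$. By part d) of Lemma~\ref{lem:mask},
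\begin{equation}
\label{eq:uniform}
(Y_t,Y_{t+1})\text{ is uniform given }X_{a_t}.
\end{equation}

A register holds only items whose subscripts have its own parity. Hence each of the six registers $p_t,p_t',p_{t+1},p_{t+1}',q_t,q_t'$ holds exactly one active item, and these are
\[
Y_t,\quad Y_t,\quad Y_{t+1},\quad Y_{t+1},\quad G_t,\quad G_t' ,
\]
in that order. By parts a)--c) of Lemma~\ref{lem:mask}, the conditional entropy of any set of these registers equals the conditional entropy of their active items plus the total length of their hidden entries. The latter term is additive over the registers, so it cancels in the defect of any CI.

By (\ref{eq:uniform}), the six active items are distributed as in Example~\ref{eg:double} with $\ell=2^t$. Therefore the step statements hold, and
\[
I(p_t;p_t'|a_t)=2^t,\qquad I(p_{t+1};p_{t+1}'|a_t)=2^{t+1}.
\]
Taking $t=0$ and $t=N-1$ gives $h(K_0)=1$ and $h(L_0)=2^N$.

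\smallskip\noindent\underline{The link statements}

\noindent
Fix $0<t<N$ and write $F_t=\{a,b\}$ with $a\subset b$. The families of all the items in $p_t$ and $p_t'$ are defined by thresholds on $\phi_t$, and $\phi_t(a)=\phi_t(b)$. Hence each of these items has the same status at $a$ as at $b$.

Condition on a value of $X_b$, and consider the entries in $p_t$ and $p_t'$. The known entries are functions of $X_a$. Each of the two active entries is $Y_t$ plus a function of $X_a$. The string $Y_t$ is uniform, by (\ref{eq:uniform}) applied at $t-1$ or at $t$. The hidden entries are jointly uniform and independent of $Y_t$. Thus the conditional distribution of $(X_{p_t},X_{p_t'})$ given $X_b$ depends only on $X_a$. This is the $t$th link statement.
\end{proof}

\begin{eg}
For $m=1$, the addresses are $\emptyset$ and $\{1\}$. With independent uniform pads $Z_1,\ldots,Z_4$, the construction amounts to
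\begin{gather*}
X_{p_0}=(Y_0,Y_2+Z_1),\qquad X_{p_0'}=(Y_0,Y_2+Z_2),\qquad X_{p_1}=X_{p_1'}=Y_1,\\
X_{q_0}=G_0,\qquad X_{q_0'}=G_0',\qquad X_{q_1}=G_1+Z_3,\qquad X_{q_1'}=G_1'+Z_4,
\end{gather*}
and $X_1=(Y_0,Z_1,\ldots,Z_4)$. Conditioning on $X_1$ removes the one bit $Y_0$ shared by $p_0$ and $p_0'$, and exposes the four shared bits $Y_2$.
\end{eg}

For the upper bound, regard $\Gamma_n$ as a pointed cone in $\mathbb{R}^d$, where $d=2^n-1$. It is defined by the \emph{elemental inequalities} $h(V)-h(V-\{i\})\ge0$ and $I(i;j|C)\ge0$, where $i\ne j$ and $C\subset V-\{i,j\}$ \cite[Chapter 14]{Yeung08}. Each of them has at most four nonzero coefficients, all equal to $\pm1$. Every extreme ray contains a unique \emph{primitive} integer vector, whose entries have greatest common divisor $1$. Let $\rho_n$ be the largest entry of any of these vectors.

\begin{thm}
\label{thm:upper}
For $n\ge2$, $\lambda_n\le\rho_n\le2^{2^n-2}$.
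\end{thm}

\begin{proof}
Let $\Pi\Rightarrow L$, and let $h$ be the primitive vector on an extreme ray. Either $h(\Pi)=0$, in which case $h(L)=0$, or $h(\Pi)\ge1$, in which case $h(L)\le h(V)\le\rho_n h(\Pi)$. By linearity, $h(L)\le\rho_nh(\Pi)$ on all of $\Gamma_n$.

An extreme ray spans the kernel of a $(d-1)\times d$ matrix whose rows are linearly independent elemental forms. The signed maximal minors of this matrix form a nonzero integer vector in the kernel. Each row has Euclidean norm at most $2$, so by Hadamard's inequality each minor has absolute value at most $2^{d-1}$.
\end{proof}

Theorems~\ref{thm:sound}, \ref{thm:witness}, and \ref{thm:upper} together determine the growth of $\lambda_n$.

\begin{thm}
\label{thm:general}
For $n\ge9$,
\[
2^{2^{n-8}}\le\lambda_n\le2^{2^n-2}.
\]
\end{thm}

The proof of Theorem~\ref{thm:upper} is the standard determinant estimate, and it applies unchanged if functional dependencies are admitted as in \cite{KS}. So Theorem~\ref{thm:general} holds in that setting too. Its substance is the lower bound. The closest earlier result we know is due to Mat\'u\v{s} \cite{Matus}, who showed that a semigraphoid inference can require exponentially many steps. A long derivation need not magnify errors. Theorem~\ref{thm:witness} gives a single distribution in which the error doubles at each of exponentially many steps, although all the hypotheses but one hold exactly.

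\section{Extreme Rays and Independence Structures}
\label{sec:rays}

The problem of describing the extreme rays of $\Gamma_n$ goes back to Edmonds \cite{Edmonds}. The previous section determines how large their entries can be.

\begin{cor}
For $n\ge9$, $2^{2^{n-8}}\le\rho_n\le2^{2^n-2}$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:upper} and \ref{thm:general}.
\end{proof}

We now consider their number. Loho, Padrol, and Poullot \cite{LPP} proved that for $n\ge4$, the cone of submodular functions on $V$, taken modulo modular functions, has at least $2^{2^{n-2}}$ extreme rays. That cone is isomorphic to the face of $\Gamma_n$ on which $h(V)=h(V-\{i\})$ for all $i$. The best upper bound we know from the literature has the form $2^{O(2^n\log n)}$. The factor $\log n$ can be removed by a counting device that Graham, Yao, and Yao \cite{GYY} used for the triangle inequalities.

\begin{thm}
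\label{thm:faces}
The cone $\Gamma_n$ has fewer than $2^{5\cdot2^n}$ faces.
\end{thm}

\begin{proof}
Given a face $F$, choose a maximal linearly independent set among the elemental forms that vanish on $F$, and let $\ell_F$ be its sum. If $h\in\Gamma_n$ and $\ell_F(h)=0$, then every chosen form vanishes at $h$. So does every elemental form that vanishes on $F$, and hence $h\in F$. Thus $F=\{h\in\Gamma_n:\ell_F(h)=0\}$, and $\ell_F$ determines $F$.

At most $d$ forms were chosen, so $\ell_F$ is a vector in $\mathbb{Z}^d$ whose entries have absolute values summing to at most $4d$. The number of such vectors is at most
\[
2^d\binom{5d}{d}\le(10e)^d<2^{5d}.\qedhere
\]
\end{proof}

The \emph{CI structure} of random variables $X_i$, $i\in V$, is the set of all CIs that they satisfy. The number of these structures is known to grow doubly exponentially \cite{Studeny}. We can now give the order of its logarithm.

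\begin{cor}
For $n\ge4$, the number of extreme rays of $\Gamma_n$ and the number of CI structures on $n$ random variables both lie between $2^{2^{n-2}}$ and $2^{5\cdot2^n}$.
\end{cor}

\begin{proof}
For the extreme rays, the lower bound is the result of \cite{LPP} stated above, and the upper bound is Theorem~\ref{thm:faces}.

Every defect is nonnegative on $\Gamma_n$, so it vanishes at $h$ exactly when it vanishes on the smallest face containing $h$. Hence there are no more CI structures than faces.

For the remaining lower bound, let $M=\{1,\ldots,n-2\}$, and let $\mathcal{S}$ be any family of subsets of $M$. For each $a\in\mathcal{S}$, take a fresh fair bit and assign a copy of it to each of the registers $n-1$ and $n$, with $\mathcal{U}=\{b:b\supset a\}$ and $\mathcal{R}=\mathcal{U}-\{a\}$. These two items are active only at $a$. By Lemma~\ref{lem:mask}, $I(X_{n-1};X_n|X_b)$ equals $1$ for $b\in\mathcal{S}$ and $0$ for every other $b\subset M$. So the $2^{2^{n-2}}$ families give distinct CI structures.
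\end{proof}

\section{Conclusion}
\label{sec:concl}

An implication between conditional independencies gives a covering of one set of atoms by others. If the $I$-Measure were nonnegative, errors would at worst add up. We have determined how far its negative atoms can take us from that situation.

The first main result concerns full hypotheses, for which the covering is also sufficient for implication. There the worst factor is asymptotic to $n/(2\log n)$, and a duplicated parity check comes within an additive $4$ of it. Marginal hypotheses behave in the same way by duality.

The second main result concerns general hypotheses, for which the worst factor is $2^{\Theta(2^n)}$. This settles the growth question of Kenig and Suciu.

The third main result shows that the same order of growth describes the size and the number of the extreme rays of $\Gamma_n$, as well as the number of CI structures.

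We have not determined the exact value of $\lambda_n^{\rm full}$, nor the constant factors in the exponents of the last two results. In particular, our bounds place $2^{-n}\log\lambda_n$ only between $1/256$ and $1$.

\appendix

\section{Proof of Lemma~\ref{lem:gray}}
\label{app:gray}

We use the reflected Gray code. Number the binary digits of an integer from $1$, starting at the least significant. Let $a_t$ be the set of positions in which $t$ and $\lfloor t/2\rfloor$ differ. The digits of $t$ can be recovered from $a_t$ starting at the most significant one, so $a_0,\ldots,a_{N-1}$ are all the subsets of $M$. Also, $a_0=\emptyset$ and $a_{N-1}=\{m\}$.

Let $0<t<N$, and let $j$ be the position of the lowest $1$ in $t$. Then $t$ and $t-1$ differ exactly in positions $1,\ldots,j$, while $\lfloor t/2\rfloor$ and $\lfloor(t-1)/2\rfloor$ differ exactly in positions $1,\ldots,j-1$. Hence $a_{t-1}\triangle a_t=\{j\}$, which proves a). Moreover, $j=1$ when $t$ is odd, and $j=\min a_t+1$ when $t$ is even.

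For b), let $\nu(a)=\sum_{i\in a}2^{-i}$, which is injective and increasing under inclusion. Define
\[
\phi_1(a)=\nu(a-\{1\}),\qquad\phi_0(a)=\nu(a-\{\min a+1\}),
\]
with $\phi_0(\emptyset)=0$. The function $\phi_1$ is clearly nondecreasing. For $\phi_0$, consider $\emptyset\ne a\subset b$. If $\min a=\min b$, the same element is removed from both sets, so $\phi_0(a)\le\phi_0(b)$. Otherwise $\min b<\min a$, and
\[
\phi_0(b)\ge2^{-\min b}>\nu(a)\ge\phi_0(a).
\]

The level sets of $\phi_1$ are the pairs $\{a,\,a\triangle\{1\}\}$. Removing $\min a+1$ does not change the minimum of $a$. Hence the level sets of $\phi_0$ are $\{\emptyset\}$, $\{\{m\}\}$, and the pairs $\{a,\,a\triangle\{\min a+1\}\}$ with $\min a<m$. By the description of $j$ above, each $F_t$ is a level set of $\phi_{t\bmod2}$. The $F_t$ of either parity partition $2^M$, so there are no other level sets.

\section{Proof of Lemma~\ref{lem:mask}}
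\label{app:mask}

For each $j$, take a pad $Z_j$ of the same length as $D_j$. Let $Z_j=0$ if $\emptyset\in\mathcal{U}_j$. Let the remaining pads be jointly uniform and independent of $D=(D_1,\ldots,D_J)$. Put $E_j=D_j+Z_j$, and write $Z=(Z_1,\ldots,Z_J)$.

To \emph{share} a string according to an increasing family $\mathcal{F}$ with $\emptyset\notin\mathcal{F}$, do the following for every $b\in\mathcal{F}$, each time with fresh randomness. Choose $|b|$ strings uniformly subject to their sum being the given string, and give one of them to each $i\in b$.

Share each $D_j$ according to $\mathcal{R}_j$, and share each $Z_j$ with $\emptyset\notin\mathcal{U}_j$ according to $\mathcal{U}_j$. Let $X_i$ be the tuple of all the strings given to $i$. Every operation so far is linear.

Fix an address $a$. Let $S_a$ consist of the items that are known at $a$ and the pads of the items that are not hidden at $a$. By summing the shares that correspond to $b=a$, we see that $S_a$ is a function of $X_a$. This proves a) and b).

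Now condition on $(D,Z)$. The groups of shares that correspond to different strings or to different sets $b$ are independent. If $b\not\subset a$, the members of $a$ miss at least one share in the group, so the shares they hold are jointly uniform whatever the shared string is. If $b\subset a$, then $a$ belongs to the same increasing family as $b$, so the shared string is part of $S_a$. Hence the conditional distribution of $X_a$ given $(D,Z)$ depends only on $S_a$. Since $S_a$ is a function of $X_a$, the conditional distribution of $(D,Z)$ given $X_a$ equals its conditional distribution given $S_a$.

The pads are independent of $D$, which gives d). The pad of a hidden item is uniform and is not part of $S_a$. Given $S_a$, the pads of the hidden items are therefore jointly uniform and independent of $D$, and so are the corresponding entries. This gives c).

\end{document}
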